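# The low energy spectral measure on asymptotically conic manifolds: a direct construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=\Delta_g+V$ be a Schrödinger operator on an asymptotically conic manifold, without zero modes or zero resonances. Guillarmou, Hassell and Sikora proved that the limiting resolvent and the spectral measure of $P$ are conormal-Legendrian down to zero energy. We give a short proof that uses neither the symbol calculus of Legendre distributions nor the low energy pseudodifferential calculus. The oscillatory part of the kernel comes from Hadamard's parametrix and a WKB solution integrated over scales. The expansions at zero energy come from one energy identity and one iteration lemma. We also correct the stated remainder in the expansion of the spectral measure, which can fail when the first indicial root is less than $1/2$.

## 1. Introduction

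The kernel of the limiting resolvent on an asymptotically conic manifold was described at fixed energy by Hassell and Vasy [HV1, HV2], following Melrose and Zworski [MZ], and at high energy by Hassell and Wunsch [HW]. Guillarmou and Hassell [GH] treated small negative energies. The description at small positive energies is due to Guillarmou, Hassell and Sikora [GHS], and it underlies the restriction, Strichartz and dispersive estimates of [GHS2, HZ, JZ]. Their proof merges the constructions of [HV2] and [GH]. The proof given here needs neither.

### 1.1. Geometric setting

Let $M$ be a compact connected manifold of dimension $n\ge2$, with connected boundary $Y$ and boundary defining function $x$. The metric $g$ on the interior $M^\circ$ equals $x^{-4}dx^2+x^{-2}h(x)$ in a collar, where $h(x)$ is a smooth family of metrics on $Y$. Let $V\in x^2C^\infty(M)$ be real, and put $P=\Delta_g+V$ and $h_0=h(0)$. We assume
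$$A_0:=\Delta_{h_0}+\tfrac{(n-2)^2}{4}+(x^{-2}V)|_Y>0, \tag{1.1}$$
$$Pu=0,\quad xu\in L^2(dg)\quad\Longrightarrow\quad u=0. \tag{1.2}$$
A solution as in (1.2) tends to zero at infinity, so the exclusion of zero modes and zero resonances in [GHS] implies (1.2).

Let $\nu_0^2<\nu_1^2<\cdots$ be the eigenvalues of $A_0$, with $\nu_j>0$ and spectral projections $\Pi_j$. The first is simple, with positive normalized eigenfunction $W$. The resolvent $R=R(\lambda+i0)=(P-(\lambda+i0)^2)^{-1}$ has a symmetric kernel, whose conjugate is the kernel of $R(\lambda-i0)$. If $P_+$ is the positive part of $P$, the spectral measure of $P_+^{1/2}$ is therefore
$$dE(\lambda)=\frac{2\lambda}{\pi}\operatorname{Im}R\,d\lambda. \tag{1.3}$$

### 1.2. Asymptotics

Fix any $\lambda_0>0$, let $0<\lambda\le\lambda_0$, and write
$$r=\lambda/x,\qquad \rho=1/r,\qquad \sigma=x/x'.$$
Primes refer to the right variable of a kernel. As $\lambda\to0$, a point may stay fixed in $M$, where it sees the equation $Pu=0$. It may instead escape with $(r,y)$ fixed in $Z=[0,\infty]_r\times Y$, where it sees the cone $dr^2+r^2h_0$ at energy one. With two variables this gives four regimes, which are the zero energy faces of the space $M^2_{k,b}$ of Section 2. A conormal-Legendrian kernel has expansions in powers and logarithms at these faces. As $r$ or $r'$ tends to infinity, it is an oscillatory integral governed by the geodesics of the cone.

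### 1.3. Main results and relation to previous literature

**Theorem 1.1.** *Each of $R(\lambda\pm i0)$ is a pseudodifferential operator plus a conormal-Legendrian kernel on $M^2_{k,b}$.*

**Theorem 1.2.** *The spectral measure is conormal-Legendrian on $M^2_{k,b}$. Locally uniformly on $M^\circ\times M^\circ$,*
$$\frac{dE}{d\lambda}(z,z')=\lambda^{2\nu_0+1}w(z)w(z')+O\big(\lambda^{\min(2\nu_0+2,\ 2\nu_1+1,\ 4\nu_0+1)}\big), \tag{1.4}$$
*where $Pw=0$ and $w\sim c_0x^{n/2-1-\nu_0}W$, with $c_0=2^{-\nu_0}/\Gamma(\nu_0+1)$. If $V=0$, then $w$ is constant.*

The precise versions, corresponding to [GHS, Theorems 3.9 and 3.10], are Theorems 3.1 and 3.2 below.

**Remark 1.3.** The exponent $4\nu_0+1$ is absent from [GHS], and this is the only departure from the conclusions there. It has no effect if $\nu_0\ge\frac12$ or $\nu_1\le2\nu_0$. Without it (1.4) is false in general, as Remark 7.1 shows.

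The proof has three steps.

1. Section 4 constructs a parametrix whose error is an outgoing factor times a smooth function. The error need not be small. In [GHS] the parametrix must match model operators at four faces.
2. Section 5 inverts both the cone operator and the true operator, using a single energy identity. This replaces the separate parametrix and Fredholm argument for the cone.
3. Section 6 solves away the error with the right variable as a parameter. One lemma serves for all four faces, and no composition theorem or Neumann series is needed.

Besides elliptic theory, Bessel functions, and textbook facts about oscillatory integrals stated where they are used, we quote one result from scattering theory. It is due to Melrose [Me3]; see also [HV1, §1].

**(F)** *For fixed $\lambda>0$, $R$ maps smooth functions vanishing to infinite order at $Y$ into $e^{i\lambda/x}x^{(n-1)/2}C^\infty(M)$, and $P-\lambda^2$ is injective on that space.*

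Step 3 is closest to the work of Hintz [Hi] and Sussman [Su], who expand $Rf$ for a given $f$ by inverting two model operators alternately, using estimates of Vasy [Va]. We take the alternation from them and the conjugated operator from [Va]. Their results do not describe the kernel when both variables go to infinity. Our multiplier is of Morawetz type; compare [DR, VW]. The reparametrization of geodesics in Section 4.1 expresses the projective compactness of $g$ [ČG]; see also [MZ, GLT]. Continuing the equation through infinity in Section 4.3 is a stationary form of Friedlander's method [Fr]. The identity (7.1) is the factorization of the spectral measure used in [HV1].

## 2. Geometric preliminaries

### 2.1. The spaces $X$, $M^2_{k,b}$ and $M^2_{k,\mathrm{sc}}$

In $[0,\lambda_0]\times M^2$, blow up $\{\lambda=x=x'=0\}$, and then $\{\lambda=x=0\}$ and $\{\lambda=x'=0\}$. Call the result $X$ and the new faces $\mathrm{bf}_0,\mathrm{lb}_0,\mathrm{rb}_0$. The lifts of $\{\lambda=0\}$, $\{x=0\}$, $\{x'=0\}$ are $\mathrm{zf},\mathrm{lb},\mathrm{rb}$. The four zero energy faces have defining functions
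$$\rho_{\mathrm{bf}_0}=x+x'+\lambda,\quad \rho_{\mathrm{lb}_0}=\frac{x+\lambda}{\rho_{\mathrm{bf}_0}},\quad \rho_{\mathrm{rb}_0}=\frac{x'+\lambda}{\rho_{\mathrm{bf}_0}},\quad \rho_{\mathrm{zf}}=\frac{\lambda\rho_{\mathrm{bf}_0}}{(x+\lambda)(x'+\lambda)}.$$
Near $\mathrm{lb}\cap\mathrm{rb}$ we have coordinates $(\lambda,\rho,\rho',y,y')$. Blowing up this corner gives $M^2_{k,b}$, with new face $\mathrm{bf}$. Blowing up the intersection of $\mathrm{bf}$ with the diagonal then gives $M^2_{k,\mathrm{sc}}$.

### 2.2. Polyhomogeneous conormal functions

Let $\mathcal V$ be a finite spanning set of vector fields on $M$, consisting near $Y$ of $(x+\lambda)\partial_x$ and vector fields on $Y$. Together with its primed copy and $\lambda\partial_\lambda$, it generates the vector fields on $X$ tangent to the four zero energy faces. Let $\mathcal A$ be the space of functions whose derivatives of every order by these fields are $O(\lambda^{-\eta})$ for every $\eta>0$. Such functions are smooth up to $\mathrm{lb}$ and $\mathrm{rb}$. Elements of $\rho_H^\alpha\mathcal A$ are said to have *order $\alpha$* at the face $H$.

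Let $u$ belong to a weighted version of $\mathcal A$. It *has an expansion at $H$* if, for each $N$, it is a finite sum $\sum\rho_H^\beta(\log\rho_H)^ku_{\beta k}$ near $H$ plus a term of order $N$ at $H$, all terms retaining the orders of $u$ at the other faces. Equivalently, some nonzero polynomial in $\rho_H\partial_{\rho_H}$ raises the order of $u$ at $H$ to $N$. All our exponents are real.

Expansions can be checked one face at a time. Indeed, the product of the polynomials for several faces gives order $N$ at each separately. Taking geometric means gives order $N/4$ at all of them at once. Thus the coefficients at one face have expansions at the others. If $u$ has expansions at all four faces, it is polyhomogeneous on $X$ in the sense of [Me1].

For an index set, $\mathcal E\ge q$ means that all exponents are at least $q$, with no logarithm at $q$. *Flat* means vanishing to infinite order. We write $\chi$ for a cutoff equal to $1$ near $0$.

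### 2.3. Densities and conjugated operators

Fix a positive density $\mu$ on $M^\circ$ equal to $|dx\,dh_0|/x$ in the collar. Let $P$ act on half-densities, trivialized by $\mu^{1/2}$. Then $P_b=x^{-1}Px^{-1}$ is real and symmetric on $L^2(\mu)$, and in the collar
$$P_b=-(x\partial_x)^2+A(x).$$
Here $A(x)$ is a smooth family of symmetric second order operators on $Y$ with $A(0)=A_0$. We study $G=xRx$, which inverts $P_b-r^2$. Set
$$\omega=e^{ir}(1+r)^{-1/2},\qquad Q=\omega^{-1}(P_b-r^2)\omega.$$
Define $Q_\infty$ in the same way from $\omega_\infty=e^{ir}r^{-1/2}$. In the collar,
$$Q_\infty=2i\partial_\rho-T^2+A(\lambda\rho),\qquad T=\rho\partial_\rho+\tfrac12, \tag{2.1}$$
and $Q=(1+\rho)^{1/2}Q_\infty(1+\rho)^{-1/2}$. Hence $Q$ is a polynomial in $\mathcal V$ with coefficients in $C^\infty(X)$. Replacing $A$ by $A_0$ gives an operator $Q_Z$ on $Z$.

As in [GHS], the index sets of $R$ refer to the half-density $((1+r)(1+r'))^{n/2}(\mu\mu')^{1/2}$; we omit a formal factor $|d\lambda/\lambda|^{1/2}$. A term $\omega\omega'u$ of $G$ contributes the coefficient
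$$e^{i(r+r')}\big((1+r)(1+r')\big)^{-(n-1)/2}\rho_{\mathrm{bf}_0}^{-2}\rho_{\mathrm{lb}_0}^{-1}\rho_{\mathrm{rb}_0}^{-1}\,u \tag{2.2}$$
to $R$. Near $\mathrm{bf}$ we write $R$ as a multiple of $|dg\,dg'|^{1/2}$ instead. There a term $\omega_\infty\omega_\infty'K$ of $G$ contributes a smooth positive multiple of
$$\lambda^{n-2}(\rho\rho')^{(n-1)/2}e^{i(r+r')}K. \tag{2.3}$$

## 3. Legendre distributions on the space $M^2_{k,b}$

We recall the definitions of [MZ, HV1, GHS] in the cases needed.

### 3.1. Legendre submanifolds

Over the interior of $\mathrm{bf}$, a Legendre submanifold amounts to a dilation invariant Lagrangian over the product of two cones. A function $\Psi$ parametrizes the former when $\Psi/\rho$ is a nondegenerate phase function for the latter.

The conormal bundle of the diagonal gives $N^*\mathrm{Diag}_b$, and the graphs of $\pm d(r+r')$ give $L^\sharp_\pm$. The propagating Legendrian $L^{\mathrm{bf}}$ consists of pairs of unit covectors on a common geodesic of the cone, with the second negated. Its halves $L^{\mathrm{bf}}_\pm$ are where the left point comes later, respectively earlier. The nonradial geodesics are
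$$r=J/\sin\alpha,\quad y=y(\alpha),\quad\text{with covector }-\cos\alpha\,dr+J\hat\eta(\alpha)\cdot dy,\qquad 0<\alpha<\pi, \tag{3.1}$$
where $J>0$ and $(y,\hat\eta)$ is a unit speed geodesic in $T^*Y$. The conic points of $L^{\mathrm{bf}}_+$, where it meets $L^\sharp_+$, are the limits $(\alpha,\alpha')\to(\pi,0)$.

### 3.2. Legendre distributions

The orders will always be
$$m=-\tfrac12,\qquad p=\tfrac{n-2}2,\qquad r_{\mathrm{lb}}=r_{\mathrm{rb}}=\tfrac{n-1}2.$$
Let $\mathcal B$ be an index family for the zero energy faces. Near $\mathrm{bf}$, with $\sigma$ bounded, the local forms are
$$\lambda^n\sigma^{\frac{n-1}2}\rho'^{\frac{n-1-k}2}\int_{\mathbb R^k}e^{i\Psi/\rho}a(\lambda,\rho',\sigma,y,y',v)\,dv, \tag{3.2}$$
$$\lambda^n\rho^{\frac{n-2-k}2}\int_0^\infty\!\!\int_{\mathbb R^k}e^{i\Psi/\rho}a(\lambda,\rho,\sigma,y,y',v,s)\,dv\,ds, \tag{3.3}$$
$$\lambda^n\sigma^{\frac{n-1}2}\int_0^\infty\!\!\int_{\mathbb R^k}e^{i\Psi/\rho}\Big(\frac{\rho'}s\Big)^{\frac{n-2-k}2}s^{n-2}a\Big(\lambda,\frac{\rho'}s,\sigma,y,y',v,s\Big)\,dv\,ds, \tag{3.4}$$
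$$\lambda^n(\rho\rho')^{\frac{n-1}2}e^{\pm i(r+r')}a(\lambda,\rho',\sigma,y,y'). \tag{3.5}$$
For $1/\sigma$ bounded, exchange the two variables. The amplitudes have compact support, are polyhomogeneous in $\lambda$ with index set $\mathcal B_{\mathrm{bf}_0}$, and are otherwise smooth. The phases are as follows, with independence required at critical points.

- In (3.2), $\Psi(\sigma,y,y',v)$ parametrizes $L^{\mathrm{bf}}$. Near $\sigma=0$ it equals $\pm1+\sigma\Psi_1$, with the $d_{y',v}\partial_{v_i}\Psi_1$ independent.
- In (3.3), used near the diagonal, $\Psi$ parametrizes $L^{\mathrm{bf}}_\pm$ with phase variables $(v,s)$, and $\Psi|_{s=0}$ parametrizes $N^*\mathrm{Diag}_b$. The forms $ds$, $d\partial_s\Psi$, $d\partial_{v_i}\Psi$ are independent.
- In (3.4), $\Psi=\pm(1+\sigma)+\sigma s\psi$ parametrizes $L^{\mathrm{bf}}_\pm$ for $s>0$. At $s=0$, the forms $d_{y',v}\psi$ and $d_{y',v}\partial_{v_i}\psi$ are independent.

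The class $I^{m;\mathcal B}(N^*\mathrm{Diag}_b,L_+^{\mathrm{bf}})$ is generated by (3.2), (3.3) and the Legendre distributions of order $0$ for $N^*\mathrm{Diag}_b$. The last include $\lambda^{n-2}$ times smooth functions on $M^2_{k,\mathrm{sc}}$ that are supported near $\mathrm{Diag}_b$ and flat at $\mathrm{bf}$.

The class $I^{m,p;r_{\mathrm{lb}},r_{\mathrm{rb}};\mathcal B}(L^{\mathrm{bf}},L^\sharp)$ is generated by (3.2), (3.4), (3.5) and, away from $\mathrm{bf}$, by kernels (2.2) and their conjugates, with $u$ polyhomogeneous and resulting index family $\mathcal B$. A subscript $+$ selects the outgoing terms.

### 3.3. Statement of main results

Let $\tilde w$ be the solution of $P_b\tilde w=0$ with $\tilde w\sim x^{-\nu_0}W$; see Section 5.

**Theorem 3.1.** *There is an index family with $\mathcal B_{\mathrm{zf}}\ge0$, $\mathcal B_{\mathrm{bf}_0}\ge-2$ and $\mathcal B_{\mathrm{lb}_0}=\mathcal B_{\mathrm{rb}_0}\ge\nu_0-1$ such that $R=R_1+R_2+R_3+R_4$, where*

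- *$R_1$ is pseudodifferential of order $-2$: $\rho_{\mathrm{bf}_0}^2R_1$ is supported near the diagonal of $M^2_{k,\mathrm{sc}}$ and conormal to it, smoothly up to the boundary;*
- *$R_2\in I^{m;\mathcal B}(N^*\mathrm{Diag}_b,L^{\mathrm{bf}}_+)$ is microsupported near $N^*\mathrm{Diag}_b$;*
- *$R_3\in I^{m,p;r_{\mathrm{lb}},r_{\mathrm{rb}};\mathcal B}(L^{\mathrm{bf}}_+,L^\sharp_+)$ is microsupported away from $N^*\mathrm{Diag}_b$;*
- *$R_4$ vanishes near $\mathrm{bf}$, and $e^{-i(r+r')}R_4$ is polyhomogeneous with index family $\mathcal B$, and with index set $\frac{n-1}2+\mathbb N_0$ at $\mathrm{lb}$ and $\mathrm{rb}$.*

*The leading terms of $G=xRx$ are*
$$\begin{aligned}&P_b^{-1}&&\text{at }\mathrm{zf},\\ &\tfrac{i\pi}2\textstyle\sum_j\Pi_j\,J_{\nu_j}(\min(r,r'))\,H^{(1)}_{\nu_j}(\max(r,r'))&&\text{at }\mathrm{bf}_0,\\ &\tfrac{i\pi}2c_0\,\lambda^{\nu_0}H^{(1)}_{\nu_0}(r)W(y)\tilde w(z')&&\text{at }\mathrm{lb}_0,\end{aligned}\tag{3.6}$$
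*and the transpose of the last at $\mathrm{rb}_0$.*

**Theorem 3.2.** *We have $R(\lambda+i0)-R(\lambda-i0)\in I^{m,p;r_{\mathrm{lb}},r_{\mathrm{rb}};\mathcal B'}(L^{\mathrm{bf}},L^\sharp)$, where $\mathcal B'$ agrees with $\mathcal B$ except at $\mathrm{zf}$. There $\mathcal B'_{\mathrm{zf}}\subset\mathcal B_{\mathrm{zf}}$ and*
$$\mathcal B'_{\mathrm{zf}}\setminus\{(2\nu_0,0)\}\ge\min(2\nu_0+1,\,2\nu_1,\,4\nu_0).$$
*Hence $dE/d\lambda$ lies in the same class with index family $\mathcal B'+1$. It satisfies (1.4) with $w|dg|^{1/2}=c_0x^{-1}\tilde w\mu^{1/2}$.*

## 4. Parametrix construction

**Proposition 4.1.** *There is a kernel $G_0$, vanishing near $\mathrm{lb}_0\cup\mathrm{rb}_0$, with*
$$(P_b-r^2)G_0=\mathrm{Id}-\omega\omega'f,\qquad f\in C^\infty(X).$$
*The kernel $(xx')^{-1}G_0$ decomposes as in Theorem 3.1, with index sets $\mathbb N_0$ at $\mathrm{zf}$ and $\mathbb N_0-2$ at $\mathrm{bf}_0$. Near the diagonal, its imaginary part is smooth away from $\mathrm{bf}$, apart from the weight $\rho_{\mathrm{bf}_0}^{-2}$, and has the form (3.2) near $\mathrm{bf}$.*

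Write $\theta=\operatorname{dist}_{h_0}(y,y')$. We treat small $\theta$ first.

### 4.1. Hadamard coefficients at infinity

We recall Hadamard's construction [Hö, §17.4]. Put
$$F_k(|U|)=k!\,(2\pi)^{-n}\int_{\mathbb R^n}e^{iU\cdot\zeta}(|\zeta|^2-1-i0)^{-k-1}d\zeta. \tag{4.1}$$
The asymptotics of Hankel functions give $F_k(\ell)=e^{i\ell}\ell^{k-(n-1)/2}f_k(1/\ell)$ with $f_k\in C^\infty([0,\infty))$.

Suppose that $z'$ is joined to $z$ by a smooth family of geodesics, closed under taking initial segments. Let $d$ be the length, and let $z[\tau]$ be the point at arclength $\tau d$. With $e_0=-\Delta_g(d^2/2)-n$, set
$$a_0=\exp\Big(-\frac12\int_0^1e_0(z[\tau],z')\frac{d\tau}\tau\Big),\qquad a_k=-a_0\int_0^1\tau^{k-1}\frac{Pa_{k-1}}{a_0}(z[\tau],z')\,d\tau.$$
Then
$$(P-\lambda^2)\sum_{k\le N}\lambda^{n-2-2k}a_kF_k(\lambda d)=\delta_{z'}+\lambda^{n-2-2N}(Pa_N)F_N(\lambda d). \tag{4.2}$$

**Lemma 4.2.** *Such a family exists near $\{x=x'=0,\ y=y'\}$ in $M\times M$. Moreover*
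$$(xx'd)^2=x^2+x'^2-2xx'c,\qquad a_k=(xx')^kb_k,$$
*where $c$ and $b_k$ are smooth on $M\times M$, and $c=\cos\theta$ at $x=x'=0$.*

*Proof.* Multiply the geodesic vector field by $x^{-2}$. Hamilton's equations become
$$\ddot x=-qx,\qquad \dot y=h^{-1}\eta,\qquad \dot\eta=-\tfrac12\partial_yh^{-1}(\eta,\eta),$$
where $q=(h-\frac x2\partial_xh)(\dot y,\dot y)$. So $(\ddot x,\ddot y)$ is quadratic in $(\dot x,\dot y)$, with coefficients that extend smoothly across $x=0$. The exponential map of this system joins nearby points by a unique short solution $z_t$, with $z_0=z'$ and $z_1=z$, smooth in $(t,z,z')$.

Along it $q$ is small. Let $S,C$ solve $\ddot u=-qu$ with $S(0)=C(1)=0$ and $S(1)=C(0)=1$. They are smooth in $(t,z,z')$, and $S/t$ and $C/(1-t)$ are positive. We have $x_t=xS+x'C$. Constancy of the Wronskian gives $\frac d{dt}(S/x_t)=x'\dot S(0)x_t^{-2}$. The arclength element is $Ex_t^{-2}dt$, where $E^2=\dot x_t^2+x_t^2h(\dot y,\dot y)$ is constant. Therefore
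$$d=\frac E{xx'\dot S(0)},\qquad \tau=\frac{xS}{x_t},\qquad d\tau=\frac{xx'\dot S(0)}{x_t^2}\,dt. \tag{4.3}$$
Thus $(xx'd)^2$ is smooth. Evaluating $E$ at $t=0$ shows that it equals $x^2$ when $x'=0$, and by symmetry it equals $x'^2$ when $x=0$. This defines $c$. At $x=x'=0$ we have $q=\theta^2$, so $c=-\dot C(0)/\dot S(0)=\cos\theta$.

Now $d^2/2=\frac12x^{-2}+\frac12x'^{-2}-c/(xx')$. Both $\Delta_g$ and $P$ are $x^2$ times operators in $x\partial_x,\partial_y$ with smooth coefficients, and $-\Delta_g(\frac12x^{-2})\in n+xC^\infty$. So $e_0=(x/x')\tilde e_0$, with $\tilde e_0$ smooth and zero on the diagonal. By (4.3),
$$\log a_0=-\tfrac12\dot S(0)\int_0^1\tilde e_0(z_t,z')\,S^{-1}dt,$$
which is smooth. Inductively $a_0^{-1}Pa_{k-1}=x^2(xx')^{k-1}\tilde b$ with $\tilde b$ smooth, and (4.3) gives
$$a_k=-(xx')^ka_0\,\dot S(0)\int_0^1S^{k-1}\,\tilde b(z_t,z')\,dt.\qquad\square$$

### 4.2. Pseudodifferential and intersecting Legendre terms

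For small $\theta$, form the Borel sum
$$R_H=\lambda^{n-2}\sum_k\chi\big((\rho+\rho')/\epsilon_k\big)(\rho\rho')^kb_kF_k(\lambda d).$$
In each representation below, the $k$th term gains at least $k$ orders at $\mathrm{bf}$. We let $\epsilon_k$ decrease fast enough that all the amplitudes converge in $C^\infty$.

*Away from the diagonal.* Here $D=\rho\rho'\lambda d=(\rho^2+\rho'^2-2\rho\rho'c)^{1/2}$ is a defining function of $\mathrm{bf}$, and
$$\lambda d-r-r'=-\frac{2(1+c)}{D+\rho+\rho'}.$$
Let $\varphi(\rho,\rho',y,y')$ be the right side with $c$ replaced by $\cos\theta$ throughout. It is homogeneous of degree $-1$ in $(\rho,\rho')$, and $r+r'+\varphi$ is the distance on the cone. Since $c-\cos\theta\in\lambda(\rho+\rho')C^\infty$, the replacement changes the phase by a smooth function. The asymptotics of $F_k$ show that $R_H$ has the form (2.3) with
$$K=(\rho+\rho')^{-(n-1)/2}e^{i\varphi}a,\qquad a\in C^\infty(M^2_{k,b}). \tag{4.4}$$
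This is (3.2) with no phase variables.

*Near the diagonal.* The Morse lemma with parameters gives, locally, $1+\sigma^2-2\sigma c=|\Xi|^2$, where $\Xi=\Xi_0(\sigma,y,y')+x\Xi_1$ is a smooth $\mathbb R^n$-valued function defining the diagonal. Then $\lambda d=|\Xi|/\rho$. In (4.1) put $U=\Xi/\rho$, and split the integral with a cutoff near $|\zeta|=1$.

The part away from the sphere has a classical symbol of order $-2$. Cutting off in $U$ splits it into a contribution to $R_1$ and a Legendre distribution for $N^*\mathrm{Diag}_b$. In the other part write
$$k!\,(|\zeta|^2-1-i0)^{-k-1}=(i/\rho)^{k+1}\int_0^\infty s^ke^{-is(|\zeta|^2-1)/\rho}ds.$$
For small $\Xi$, the region $s\ge1$ contributes a flat term, by integration by parts in $\zeta$. The factor $e^{i\zeta\cdot x\Xi_1/\rho}=e^{i\lambda\zeta\cdot\Xi_1}$ is smooth. What remains is (3.3) with
$$\Psi=\zeta\cdot\Xi_0-s(|\zeta|^2-1).$$
The critical set is $\{|\zeta|=1,\ \Xi_0=2s\zeta\}$, the required differentials are independent there, and the critical value of $\Psi/\rho$ is the cone distance. So $\Psi$ parametrizes $(N^*\mathrm{Diag}_b,L_+^{\mathrm{bf}})$.

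By (4.1), $\operatorname{Im}F_k(|U|)=\int_{S^{n-1}}e^{iU\cdot v}p_k(U\cdot v)\,dv$ for a polynomial $p_k$ of degree $k$. Hence near the diagonal
$$\operatorname{Im}R_H=\lambda^{n-2}\int_{S^{n-1}}e^{iv\cdot\Xi_0/\rho}a\,dv$$
with $a$ smooth. This is (3.2), with a phase parametrizing $L^{\mathrm{bf}}$ across the diagonal.

*The error.* Apply $P_b-r^2$ to $xx'\chi(\theta/\theta_0)R_H$, with $\theta_0$ small, and subtract the identity. By (4.2), the result is flat at $\mathrm{bf}$, except for the commutator with $\chi(\theta/\theta_0)$.

The flat part is conormal at the diagonal, smoothly up to $\mathrm{zf}$ and $\mathrm{bf}_0$, and its singularity is real. The operator $P_b-r^2$ is elliptic transversally to the diagonal of $M^2_{k,b}$, and it preserves flatness at $\mathrm{bf}$. The usual elliptic iteration therefore removes this singularity with a real kernel of order $-2$, flat at $\mathrm{bf}$. The flat error now lies in $\omega\omega'C^\infty(X)$, because (2.1) has smooth coefficients and a smooth function flat at $\mathrm{bf}$ descends to $X$.

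By (4.4), the commutator term is $\omega_\infty\omega'_\infty e$, where
$$e=(\rho+\rho')^{-(n+1)/2}e^{i\varphi}a.$$
Here $a\in C^\infty(M^2_{k,b})$ is supported where $\theta\sim\theta_0$ and $\rho+\rho'\lesssim\epsilon_0$.

### 4.3. Conic Legendre term

We solve away $e$ one scale at a time. Choose $\beta\in C_c^\infty(1,2)$ with $\int\beta(t)\,dt/t=1$. Suppressing $(\lambda,y,y')$, write
$$e=\int_0^\infty e_\hbar\Big(\frac\rho\hbar,\frac{\rho'}\hbar\Big)\frac{d\hbar}\hbar,\qquad e_\hbar(\xi,\xi')=\beta(\xi+\xi')\,e(\hbar\xi,\hbar\xi').$$
Then $e_\hbar=\hbar^{-(n+1)/2}e^{i\varphi(\xi,\xi')/\hbar}a$, with $a$ compactly supported and smooth in all variables, including $\hbar\ge0$. Extend $a$ to slightly negative $\xi,\xi'$.

By (2.1), $\hbar^2Q_\infty$ is a semiclassical differential operator in $(\xi,y)$. It is smooth across $\xi=0$, and its principal symbol
$$\mathsf p=\xi^2\zeta^2-2\zeta+|\eta|^2_{h_0}$$
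does not depend on $\lambda$.

Translate $L_+^{\mathrm{bf}}$ by $-d(r+r')$ and use the reciprocals of $r,r'$ as base coordinates $\xi,\xi'$. By (3.1) we obtain
$$\xi=\frac{\sin\alpha}J,\qquad\zeta=\frac{J^2}{1-\cos\alpha},\qquad\xi'=\frac{\sin\alpha'}J,\qquad\zeta'=\frac{J^2}{1+\cos\alpha'},$$
with $(y,\eta)=(y(\alpha),J\hat\eta(\alpha))$ and $(y',\eta')=(y(\alpha'),-J\hat\eta(\alpha'))$. These formulas define a Lagrangian $\Lambda$ on the larger range $0<\alpha<2\pi$, $|\alpha'|<\pi$, $\alpha'<\alpha$. In particular $\Lambda$ is smooth at $(\alpha,\alpha')=(\pi,0)$. The formulas also give the following facts.

- $\Lambda$ is embedded, since $J=|\eta|$, $\xi\zeta=J\cot\frac\alpha2$ and $\xi'\zeta'=J\tan\frac{\alpha'}2$.
- It contains the graph of $d\varphi$ over the support of $e_\hbar$. The function $-\xi\zeta-\xi'\zeta'$ extends $\varphi$ to a primitive of the canonical one-form on $\Lambda$.
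- On $\Lambda$ we have $\mathsf p=0$ and $H_{\mathsf p}=2J\partial_\alpha$.
- At $\xi=0$, the functions $(\xi,\xi',y)$ have independent differentials on $\Lambda$. At $\xi'=0$, so do $(\xi,\xi',y')$.

We use the WKB calculus in the following form [Du, §§1.2–1.3]. Let $I$ consist of the finite sums of integrals $\hbar^{-k/2}\int_{\mathbb R^k}e^{i\phi/\hbar}a\,dv$, where $a\in C_c^\infty$ and $\phi$ is a nondegenerate phase function for $\Lambda$ with critical value $\varphi$. Modulo $O(\hbar^\infty)$, any such phase may be used near a given point. The symbol identifies $I/\hbar I$ with the compactly supported sections of a line bundle on $\Lambda$. An operator whose principal symbol $\mathsf p$ vanishes on $\Lambda$ maps $I$ to $\hbar I$, and acts on symbols by $-iH_{\mathsf p}$ plus a smooth function. To obtain smoothness in $\lambda$, count $\lambda$ as a base variable on which the phases do not depend.

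Integrate the transport equations in increasing $\alpha$, with zero data before the support of $e_\hbar$. The flow-out of that support up to slightly beyond $\alpha=\pi$ is compact. We cut off there, which happens in $\xi<0$. Asymptotic summation gives $u_\hbar\in\hbar^{-(n-1)/2}I$ with
$$Q_\infty u_\hbar+e_\hbar=O(\hbar^\infty)\quad\text{in }C^\infty(\{\xi,\xi'\ge0\}).$$
We take $u_\hbar=0$ unless $\hbar\lesssim\epsilon_0$, so for small $\epsilon_0$ all supports lie in the collar. Set
$$K=\int_0^\infty u_\hbar\Big(\frac\rho\hbar,\frac{\rho'}\hbar\Big)\frac{d\hbar}\hbar. \tag{4.5}$$
A derivative in $\rho$ or $\rho'$ costs one power of $\hbar$, so $Q_\infty K+e$ is smooth in $(\lambda,\rho,\rho',y,y')$. Adding $\omega_\infty\omega_\infty'K$ to the parametrix therefore gives the error claimed in Proposition 4.1.

It remains to recognize the kernel (2.3) defined by (4.5). Decompose $u_\hbar$ by a partition of unity on $\Lambda$. Terms that are $O(\hbar^\infty)$ give (3.5). By symmetry we may assume that $\sigma$ is bounded.

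*Points with $\xi'>0$.* The slice $\Lambda\cap\{\xi'=1\}$ projects to an immersed Lagrangian over $(\xi,y,y')$. Let $\psi$ be a local phase function for it with critical value $\varphi$. By dilation invariance, $\phi=\psi(\xi/\xi',y,y',v)/\xi'$ is a phase function for $\Lambda$. Now $\phi/\hbar=\psi(\sigma,y,y',v)/\rho'$ does not involve $\hbar$. Substitute $\hbar=\rho'/\xi'$ in (4.5) and integrate the amplitude in $\xi'$. The result is (3.2) with $\Psi=1+\sigma+\sigma\psi$. Nondegeneracy of $\phi$ and independence of $(\xi,\xi',y)$ on $\Lambda$ give the condition at $\sigma=0$.

*Points with $\xi=\xi'=0$.* This slice of $\Lambda$ is the conic Lagrangian in $T^*(Y^2)\setminus0$ given by geodesic flow at time $\pi$. There are local coordinates $\mathsf y$ on $Y^2$ whose dual variables $\vartheta$ are coordinates on it [Hö, Theorem 21.2.16]. So $(\xi,\xi',\vartheta)$ are coordinates on $\Lambda$. With $S=(\mathsf y\cdot\vartheta-\varphi)|_\Lambda$, the function $\mathsf y\cdot\vartheta-S(\xi,\xi',\vartheta)$ is a phase function for $\Lambda$. Dilation invariance says that $S(\xi,\xi',t\vartheta)=tS(t\xi,t\xi',\vartheta)$. In polar coordinates $(t,v)\in\mathbb R_+\times\mathbb R^k$ for $\vartheta$, the phase is thus
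$$\phi=t\,\psi(t\xi,t\xi',y,y',v).$$
Substitute $\hbar=t\rho'/s$ in (4.5), so that $\xi=s\sigma/t$ and $\xi'=s/t$. Then $t$ disappears from the phase, and integrating it out gives
$$K=\int_0^\infty\!\!\int e^{is\psi(s\sigma,s,y,y',v)/\rho'}\Big(\frac{\rho'}s\Big)^{-\frac{n+k}2}a\Big(\lambda,\frac{\rho'}s,\sigma,y,y',v,s\Big)\,dv\,\frac{ds}s$$
with $a$ smooth. Inserted in (2.3), this is (3.4). At $\xi=\xi'=0$ we have $\partial_t\phi=\psi$ and $\partial_v\phi=t\partial_v\psi$. So nondegeneracy of $\phi$ and independence of $(\xi,\xi',y)$ on $\Lambda$ give the condition at $s=0$.

This proves Proposition 4.1. $\square$

## 5. Uniform estimates and the resolvent for a metric cone

Let $\|u\|_k$ be the sum of the $L^2(\mu/(1+r))$ norms of the derivatives of $u$ by at most $k$ elements of $\mathcal V$. Let $\mathcal H(M)$ be the Fréchet space defined by these norms at $\lambda=0$. Define $\mathcal H(Z)$ in the same way, using $(1+\rho)\partial_\rho$, $\partial_y$ and the density $d\rho\,dh_0/(1+\rho)$.

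**Proposition 5.1.** *For $0<\lambda\le\lambda_0$, $Q$ is bijective on $C^\infty(M)$. For every $k$ there are $C,N$ independent of $\lambda$ with*
$$\|u\|_k\le C\|Qu\|_N. \tag{5.1}$$
*The operators $P_b$ and $Q_Z$ are isomorphisms of $\mathcal H(M)$ and $\mathcal H(Z)$ respectively.*

*Proof. The energy identity.* Let $v$ be smooth up to $\rho=0$ and supported in the collar. On $L^2(d\rho\,dh_0)$ the operator $T$ is antisymmetric, and $\rho\partial_\rho=T-\frac12$. Also $\langle2i\partial_\rho v,\rho\partial_\rho v\rangle$ is imaginary. Integrating by parts in (2.1) gives
$$-2\operatorname{Re}\langle Q_\infty v,\rho\partial_\rho v\rangle=\|Tv\|^2+\big\langle(A+x\partial_xA)v,v\big\rangle.$$
By (1.1), if $x$ is small on the support of $v$, then
$$\|v\|+\|\rho\partial_\rho v\|+\|\nabla_yv\|\le C\|Q_\infty v\|. \tag{5.2}$$
Apply this to a cutoff of $v=(1+\rho)^{-1/2}u$. With interior elliptic estimates, we find a fixed compact set $M_0\subset M^\circ$ such that
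$$\|u\|_0\le C\big(\|Qu\|_0+\|u\|_{L^2(M_0)}\big). \tag{5.3}$$

*Higher derivatives.* We claim that
$$\|u\|_k\le C\big(\|Qu\|_N+\|u\|_0\big). \tag{5.4}$$
For each $\rho_0>0$, $Q$ is uniformly elliptic with respect to $\mathcal V$ on $\rho\ge\rho_0$, so only small $\rho$ matters. All bounds in the rest of this step are in terms of the right side of (5.4).

Apply (5.2) to $A_0^j\chi(\rho/\rho_0)v$. The commutator with the cutoff lies in the elliptic region. The commutator $[A(x),A_0^j]$ is $x$ times an operator of order $2j+1$ on $Y$, and is absorbed if $\rho_0$ is small. This bounds all $y$-derivatives of $v$ and $\rho\partial_\rho v$ in $L^2$, whence $\partial_y^\gamma v=O(r^{1/2})$ as $r\to\infty$.

In the variable $r$, (2.1) reads $-r^2(v_{rr}+2iv_r)=F$, where $F=Q_\infty v-(A-\frac14)v$. Since $v_r\to0$ at infinity,
$$v_r(r)=\int_0^\infty e^{2is}\,(r^{-2}F)(r+s)\,ds.$$
Induction on $j$ now gives $\partial_r^j\partial_y^\gamma v=O(r^{1/2-j})$. So all derivatives of $v$ by $\rho\partial_\rho$ and $\partial_y$ are $O(\rho^{-1/2})$. Differentiating $2i\partial_\rho v=Q_\infty v+(T^2-A)v$ repeatedly gives the same bounds for every $\partial_\rho^jv$. As $\rho^{-1/2}$ is integrable, all derivatives of $v$ are bounded. This proves (5.4).

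*Invertibility on $M$.* Suppose (5.1) fails. By (5.4) there are $\lambda_j\to\lambda_*$ and $u_j$ with $\|u_j\|_0=1$ and $\|Qu_j\|_j\to0$. A subsequence converges locally smoothly, and the limit is nonzero by (5.3). If $\lambda_*>0$, the limit is in $C^\infty(M)\cap\ker Q$, contrary to (F). If $\lambda_*=0$, it is in $L^2(\mu)\cap\ker P_b$, contrary to (1.2).

The term $2i\partial_\rho$ in (2.1) allows us to solve $Qu=f$ in Taylor series at $\rho=0$. Then (F) gives surjectivity.

*The models.* The essential spectrum of $P_b$ is $[\nu_0^2,\infty)$, and its kernel is trivial by (1.2). Elliptic regularity makes it an isomorphism of $\mathcal H(M)$.

For $Q_Z$, (5.2) holds without restriction on the support. So (5.4) gives (5.1), and $Q_Z$ is injective with closed range. Consider sources that take values in one eigenspace of $A_0$ and vanish near $r=0$. These span a dense subspace. After removing the Taylor series at $\rho=0$, we solve for each by the Green function $\frac{i\pi}2J_{\nu_j}(\min(r,r'))H^{(1)}_{\nu_j}(\max(r,r'))$ of Bessel's equation. Hence $Q_Z$ is onto, and $\omega Q_Z^{-1}\omega^{-1}$ has the second kernel in (3.6). $\square$

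It follows that
$$Q^{-1}\mathcal A\subset\mathcal A. \tag{5.5}$$
Indeed, the volume of $\mu/(1+r)$ is $O(1+|\log\lambda|)$, and Sobolev embedding for $\mathcal V$ is uniform in $\lambda$. The primed vector fields commute with $Q$. Finally, (5.1) and the resolvent identity justify the formula $[\lambda\partial_\lambda,Q^{-1}]=-Q^{-1}[\lambda\partial_\lambda,Q]Q^{-1}$, whose middle factor is again a polynomial in $\mathcal V$.

We also need the usual indicial argument [Me2, Chapter 5]. From now on $p$ denotes a boundary variable.

**Lemma 5.2.** *Let $D$ be a differential operator in $p\partial_p,\partial_y$ with smooth coefficients. Suppose that $v$ is conormal at $p=0$ and that*
$$\big(-(p\partial_p)^2+A_0+pD\big)v=F.$$
*If $F$ has an expansion at $p=0$, then so has $v$. If the leading exponent of $v$ is less than that of $F$, the leading term is $p^{\pm\nu_j}$ times an eigenfunction for $\nu_j^2$. Conormal bounds in parameters are preserved.*

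*Proof.* Cut off near $p=0$, move $pDv$ to the right side, and take the Mellin transform. The family $(A_0-\zeta^2)^{-1}$ is meromorphic on $C^\infty(Y)$ with simple poles at $\pm\nu_j$, and is bounded at infinity in vertical strips. Shifting the contour improves any partial expansion of $v$ by one order. The only new poles are at $\pm\nu_j$. $\square$

The same residue calculation extends $x^{-\nu_0}W$ to a formal solution of $P_b\tilde w=0$, which $P_b^{-1}$ corrects to a true, real solution. Lemma 5.2 and (1.2) give:

**(N)** *A conormal solution of $P_bv=0$ of order greater than $-\nu_0$ is zero. One of order $-\nu_0$ is a multiple of $\tilde w$.*

## 6. Low energy resolvent construction

With $f$ as in Proposition 4.1, put $u=Q^{-1}f\in\mathcal A$. The kernel $G_0+\omega\omega'u$ is a right inverse of $P_b-r^2$ that takes test functions to outgoing functions. By (F),
$$G=G_0+\omega\omega'u. \tag{6.1}$$

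### 6.1. Expansions at the four faces

Group the faces into the pairs $\{\mathrm{zf},\mathrm{lb}_0\}$ and $\{\mathrm{bf}_0,\mathrm{rb}_0\}$, and write $H'$ for the partner of $H$. The product $\kappa=\rho_H\rho_{H'}$ is $\lambda/(x'+\lambda)$ for the first pair and $x'+\lambda$ for the second. In both cases **$\kappa$ commutes with $Q$**.

| $H$ | variables on $H$ | model $Q_H$ | defining function $p$ of $H\cap H'$ in $H$ |
|---|---|---|---|
| $\mathrm{zf}$ | $z;\ z'$ | $P_b$ | $x/x'$ |
| $\mathrm{lb}_0$ | $r,y;\ z'$ | $Q_Z$ | $r$ |
| $\mathrm{bf}_0$ | $r,y;\ r',y'$ | $Q_Z$ | $r(1+\rho')$ |
| $\mathrm{rb}_0$ | $z;\ r',y'$ | $P_b$ | $x$ |

We extend functions off $H$ by holding the listed variables fixed. Since $r/(1+r)=\rho_{\mathrm{zf}}\rho_{\mathrm{rb}_0}$ and $x+\lambda=\rho_{\mathrm{bf}_0}\rho_{\mathrm{lb}_0}$, the coefficients of $Q-Q_H$ are divisible by $\rho_H$ near $H$. In every row, $H\cap H'$ is the cylindrical end of the left variable, and there $Q_H$ has the form in Lemma 5.2.

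Fix $0<\epsilon<\min(\nu_0,\frac12)$. Let $\mathcal A^{\alpha,\beta}$ consist of the elements of $\rho_H^\alpha\rho_{H'}^\beta\mathcal A$ that have expansions at $H$ and $H'$.

**Lemma 6.1.** *Let $H$ be any of the four faces. For $F\in\mathcal A^{\gamma-\epsilon,\gamma}$ there is $v\in\mathcal A^{\gamma-\epsilon,\gamma}$ with $F-Qv\in\mathcal A^{\gamma+\epsilon,\gamma}$.*

*Proof.* Modulo $\mathcal A^{\gamma+\epsilon,\gamma}$, the expansion at $H$ can be written as a finite sum
$$F=\chi(\rho_H)\sum_{\gamma-\epsilon\le\beta<\gamma+\epsilon}\ \sum_k\kappa^\beta(\log\kappa)^kF_{\beta k}.$$
Each $F_{\beta k}$ is a function on $H$. It has an expansion and order $\gamma-\beta\in(-\epsilon,\epsilon]$ at $p=0$, and order $0$ at the other faces. We solve $Q_Hv_{\beta k}=F_{\beta k}$ in the same class.

For $|\alpha|\le\epsilon$ the operator $A_0-\alpha^2$ is invertible. So the finitely many terms $p^\alpha(\log p)^j$ of $F_{\beta k}$ with $\alpha\le\epsilon$ can be solved away by cut-off terms with the same exponents. Since $1-\epsilon>\epsilon$, the remaining source has order greater than $\epsilon$ at $p=0$.

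For fixed right variable, this source lies in $\mathcal H(M)$ or $\mathcal H(Z)$. The product of the defining functions of the other two faces is $\lambda/\kappa$, which on $H$ depends only on the right variable. The seminorms of the source, and of its primed derivatives, are $O((\lambda/\kappa)^{-\eta})$ for all $\eta>0$, because integration in the left variable loses only a logarithm. Proposition 5.1 thus gives a solution of order $0$ at every face. By Lemma 5.2 it has an expansion at $p=0$, with order greater than $\epsilon$. This constructs $v_{\beta k}$.

Put $v=\chi(\rho_H)\sum\kappa^\beta(\log\kappa)^kv_{\beta k}$. The errors come from $Q-Q_H$ and from the cutoff. They lie in $\mathcal A^{\gamma-\epsilon+1,\gamma}\subset\mathcal A^{\gamma+\epsilon,\gamma}$. $\square$

Take $H=\mathrm{zf}$ or $H=\mathrm{bf}_0$. Since $f$ is smooth and vanishes near $H'$, it lies in $\mathcal A^{0,\epsilon}$. Apply the lemma alternately at $H$ and $H'$. The successive errors have orders $(2\epsilon,\epsilon)$, $(2\epsilon,3\epsilon)$, $(4\epsilon,3\epsilon)$, and so on. For any $N$, finitely many steps give $v\in\mathcal A^{0,\epsilon}$ with $f-Qv\in\kappa^N\mathcal A$. By (5.5), $u-v\in\kappa^N\mathcal A$.

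Thus $u$ has expansions at $H$ and $H'$. This holds for both pairs, so **$u$ is polyhomogeneous on $X$**.

By (2.2) and (2.3), the contribution of $u$ to $R$ has the form (3.5) near $\mathrm{bf}$ and the form $R_4$ elsewhere. With Proposition 4.1, this gives the decomposition in Theorem 3.1.

### 6.2. Terms at $\mathrm{zf}$ and $\mathrm{bf}_0$

As $f$ is smooth and $2\epsilon<1$, the first step of the iteration involves only $\beta=k=0$. So $G$ has a restriction to each of $\mathrm{zf}$ and $\mathrm{bf}_0$, and its further terms there have positive order. The restriction is a fundamental solution of the model equation. It decays at the cylindrical end and, on the cone, is outgoing. Proposition 5.1 identifies it with the kernel in (3.6).

### 6.3. Terms at $\mathrm{lb}_0$ and $\mathrm{rb}_0$

Put $\delta=\min(1,2\nu_0)$ and $\mathfrak h(r)=i\pi\nu_0c_0H^{(1)}_{\nu_0}(r)$, so that $\mathfrak h\sim r^{-\nu_0}$ as $r\to0$. The next lemma and the symmetry of $G$ complete the proof of Theorem 3.1.

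**Lemma 6.2.** *For $r\ge1$, $z'$ in a compact subset of $M^\circ$, and $\lambda\to0$,*
$$\Pi_0G=\frac{\lambda^{\nu_0}}{2\nu_0}\big(1+i\mathsf b\lambda\log\lambda\big)\mathfrak h(r)W(y)\tilde w(z')+O\big(r^{-1/2}\lambda^{\nu_0+\delta}\big),$$
$$(1-\Pi_0)G=O\big(r^{-1/2}\lambda^{\min(\nu_1,\,\nu_0+3\delta/4)}\big).$$
*The constant $\mathsf b$ is real, and vanishes unless $\nu_0=\frac12$.*

*Proof.* Write the expansions of $G$ at $\mathrm{zf}$ and $\mathrm{lb}_0$ as
$$\sum\lambda^\gamma(\log\lambda)^kI_{\gamma k}(z,z'),\qquad\sum\lambda^\beta(\log\lambda)^kO_{\beta k}(r,y,z').$$
By polyhomogeneity they agree at the corner, where $\lambda=xr$.

For the least $\beta$, the symmetry of $G$ shows that $O_{\beta k}$ is annihilated by $P_b$ in $z'$. It has order $-\beta$ at $x'=0$, so (N) gives $\beta\ge\nu_0$. Consequently $I_{\gamma k}$ has order $\nu_0-\gamma$ at $x=0$. For $0<\gamma<2$ it is annihilated by $P_b$, so by (N) it vanishes unless $\gamma\ge2\nu_0$. Thus $I_{00}$ is the only term with $\gamma<\delta$.

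For $\beta<\nu_0+1$, $O_{\beta k}$ is an outgoing solution of the homogeneous cone equation. Hence $\Pi_jO_{\beta k}$ is $H^{(1)}_{\nu_j}(r)$ times a function of $(y,z')$. If it is nonzero, its term $r^{-\nu_j}$ forces $I_{\beta-\nu_j,k}\ne0$. So for $\beta<\nu_0+\delta$ the only terms have $\beta=\nu_j$, $k=0$, and values in the range of $\Pi_j$. This proves the second estimate.

Green's formula for $I_{00}=P_b^{-1}$ and $\tilde w$ gives $I_{00}\sim x^{\nu_0}W(y)\tilde w(z')/2\nu_0$. Therefore
$$O_{\nu_0,0}=\mathfrak h(r)W(y)\tilde w(z')/2\nu_0.$$

It remains to find the logarithmic terms of $\Pi_0G$ at $\beta=\nu_0+\delta$. Since there is no logarithm at $\beta=\nu_0$, their coefficients also solve the homogeneous equation, and so are multiples of $\mathfrak h$. They are therefore determined by the corner terms of size $\lambda^\beta r^{-\nu_0}=\lambda^\delta x^{\nu_0}$, that is, by the $I_{\delta k}$.

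If $\nu_0>\frac12$, all $I_{\delta k}$ vanish and there are no logarithms. If $\nu_0\le\frac12$, then
$$\mathfrak h=r^{-\nu_0}+\mathsf c\,r^{\nu_0}+o(r^{\nu_0}),\qquad\mathsf c=-e^{-i\pi\nu_0}\frac{\Gamma(1-\nu_0)}{4^{\nu_0}\Gamma(1+\nu_0)},$$
$$\langle\tilde w,W\rangle=x^{-\nu_0}+(\mathsf a+\mathsf b\log x)\,x^{\nu_0}+o(x^{\nu_0}).$$
Here $\mathsf a,\mathsf b$ are real, and $\mathsf b=0$ unless $1-\nu_0=\nu_0$. By (N), $I_{\delta k}$ is a multiple of $\tilde w(z)$. Matching with the term $r^{\nu_0}$ of $O_{\nu_0,0}$ shows that only $k=0$ occurs, and that $I_{\delta0}=\mathsf c\,\tilde w(z)\tilde w(z')/2\nu_0$. The corner terms in question are thus
$$\frac{\mathsf c}{2\nu_0}\lambda^{3\nu_0}r^{-\nu_0}\big(\mathsf a+\mathsf b\log\lambda-\mathsf b\log r\big)W(y)\tilde w(z'). \tag{6.2}$$
Since $\mathsf c=i$ when $\nu_0=\frac12$, the first estimate follows. $\square$

## 7. Spectral measure

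*Proof of Theorem 3.2.* We have $R(\lambda+i0)-R(\lambda-i0)=2i\operatorname{Im}R$. Conjugation exchanges the outgoing and incoming versions of (3.2), (3.4) and (3.5). Near the diagonal, Proposition 4.1 describes $\operatorname{Im}G_0$. So (6.1) shows that $\operatorname{Im}R$ lies in the stated class with index family $\mathcal B$.

To improve the index set at $\mathrm{zf}$, it suffices to work at fixed $z,z'\in M^\circ$. Put
$$\Phi(y,z')=\lim_{r\to\infty}r^{1/2}e^{-ir}G(r,y;z').$$
Green's formula for $G(\cdot,z)$ and $\overline{G(\cdot,z')}$ on $\{x\ge\varepsilon\}$ gives, as $\varepsilon\to0$,
$$\operatorname{Im}G(z,z')=\int_Y\Phi(y,z)\overline{\Phi(y,z')}\,dh_0(y). \tag{7.1}$$
Split $\Phi$ orthogonally by $\Pi_0$ and apply Lemma 6.2. We have $r|\mathfrak h(r)/2\nu_0|^2\to\frac\pi2c_0^2$ and $|1+i\mathsf b\lambda\log\lambda|^2=1+O(\lambda)$. Hence
$$\operatorname{Im}G=\tfrac\pi2c_0^2\,\lambda^{2\nu_0}\tilde w(z)\tilde w(z')+O\big(\lambda^{\min(2\nu_0+\delta,\,2\nu_1)}\big).$$
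This gives the claim about $\mathcal B'_{\mathrm{zf}}$, and (1.3) turns it into (1.4). If $V=0$, then $\nu_0=n/2-1$, and (N) identifies $w$ with a constant solution. $\square$

Theorems 1.1 and 1.2 follow.

**Remark 7.1.** The exponent $4\nu_0+1$ cannot be omitted from (1.4). Fix $0<\nu<\frac12$. On $\mathbb R^2$, take a smooth radial $V\ge0$ equal to $\nu^2|z|^{-2}$ for $|z|\ge1$. The hypotheses of [GHS] hold, with $\nu_0=\nu$ and $\nu_1=\sqrt{1+\nu^2}$.

For $|z|\ge1$ we have $\tilde w=(|z|^\nu+\mathsf a|z|^{-\nu})W$. Increasing $V$ inside the disc strictly increases the logarithmic derivative of $\tilde w$ at $|z|=1$, so we can arrange $\mathsf a\ne0$. Since $3\nu<\nu+1$, the coefficient $\Pi_0O_{3\nu,0}$ is also a multiple of $\mathfrak h$. By (6.2), the leading term of $\Pi_0G$ is multiplied by $1+\mathsf a\mathsf c\lambda^{2\nu}+o(\lambda^{2\nu})$. Then (7.1) gives
$$\frac{dE}{d\lambda}=\lambda^{2\nu+1}w(z)w(z')\big(1+2\mathsf a\operatorname{Re}(\mathsf c)\,\lambda^{2\nu}+o(\lambda^{2\nu})\big).$$
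Here $\operatorname{Re}\mathsf c\ne0$, and $4\nu+1<\min(2\nu+2,\,2\nu_1+1)$.
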